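\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\tP}{\tilde{\mathcal P}}
\newcommand{\tQ}{\tilde Q}
\newcommand{\bJ}{\mathbf J}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\pbw}{\mathrm{pbw}}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

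\title[Semi-infinite Grassmannians two rows at a time]{Degenerating a semi-infinite Grassmannian two rows at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin, Makhlin and Popkovich showed that the semi-infinite Grassmannian degenerates to the toric variety of a chain-order polytope of an infinite poset. Their proof rests on the sagbi theorem of Sottile--Sturmfels and on a decomposition theorem for poset polytopes. We give a short proof that uses neither result. Its only algebraic ingredients are the Laplace expansion and the three-term relation between $2\times2$ minors. The basis of PBW-semistandard semi-infinite tableaux is obtained at the same time.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Z(t)$ be a $p\times n$ matrix of generic power series. The coefficients $D_I^{(k)}$ of its maximal minors generate the \textit{semi-infinite Pl\"ucker algebra} $\tP$, and $\Proj\tP$ is the \textit{semi-infinite} (or \textit{quantum}) \textit{Grassmannian}. Sottile and Sturmfels~\cite{SS} proved that these coefficients form a sagbi basis for a monomial order $<_\sst$, thereby extending the Gelfand--Tsetlin degeneration of the classical Grassmannian. Feigin, Makhlin and Popkovich~\cite{FMP} identified the special fiber with the toric variety of the order polytope of an infinite poset $\tQ$. They then found a second monomial order $<_\pbw$, which extends the degeneration of~\cite{FFL} and leads to a different poset polytope $\Pi_{O,C}$ of $\tQ$. Further polytopes of the same poset were later treated by Makhlin~\cite[Section~5]{Ma2} by means of pipe dreams.

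The purpose of this paper is to give an elementary proof of the main theorem of~\cite{FMP} and of its application (Theorems B and C there).

\begin{customthm}{A}[cf.\ Theorem~\ref{main}, Corollary~\ref{flat}]\label{A}
The polynomials $D_I^{(k)}$ form a sagbi basis of $\tP$ with respect to $<_\pbw$, and the initial algebra is isomorphic to the toric ring of $\Pi_{O,C}$. Hence the semi-infinite Grassmannian admits a flat degeneration to the toric variety of $\Pi_{O,C}$.
\end{customthm}

\begin{customthm}{B}[cf.\ Theorem~\ref{main}, Corollary~\ref{tableaux}]
The algebra $\tP$ has a basis of products of the $D_I^{(k)}$ indexed by weakly increasing sequences of finite order ideals in $\tQ$. These are the products given by PBW-semistandard semi-infinite tableaux.
\end{customthm}

The difficulty in Theorem~\ref{A} is to bound the graded dimension of $\tP$ from above. In~\cite{FMP} the bound is imported from~\cite{SS}, where it comes from a straightening law for $\tP$. The straightening relations are produced by an iterative procedure involving skew quantum Schubert varieties and the ideals of Schubert varieties in a larger Grassmannian. To apply this result, \cite{FMP} passes to a limit, identifies the distributive lattice of~\cite{SS} with the lattice of order ideals in $\tQ$, and invokes Hibi rings and the decomposition theorem~\cite[Proposition~4.6]{Ma1}. The graded dimension has also been computed, in a different form, from the semi-infinite Pl\"ucker relations~\cite{FM,M}.

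Our approach is to obtain the bound without finding any relation between the $D_I^{(k)}$. Expanding along two adjacent rows of $Z(t)$ shows that an element of $\tP$ depends on these rows only through the $2\times2$ minors of their coefficients. The same is true of the last row, multiplied by $t$, and the first row. Each of these $p$ pairs of rows imposes inequalities on the exponents of an initial monomial. Taken together, they say that certain partial sums of the exponents form an order-reversing function on $\tQ$, that is, a sequence of order ideals. This is the required bound (Section~\ref{tworows}). What remains is to exhibit that many products with distinct initial monomials (Section~\ref{degeneration}).

The poset, the polytope, the order $<_\pbw$ and the idea of comparing two monomial orders are due to~\cite{FMP}, and Section~\ref{degeneration} is a shortened form of their computations. Our contribution is the argument of Section~\ref{tworows}, which replaces all the results they quote. The straightening of $2\times2$ minors used in it is classical (see~\cite[Chapter~3]{St}), and partial sums of exponents appear in the finite case in~\cite{KM}. The closest precedent known to us is~\cite[Section~6]{LSS}, where leading terms of standard monomials and the $2\times2$ determinants attached to a unipotent subgroup of $SL_2$ serve to find the invariants of the special linear group on arc spaces. None of these works is needed to follow the proofs below.

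\section{The Pl\"ucker algebra and its initial subalgebras}

Fix integers $1\le p<n$. Let $R$ be the polynomial ring over $\bC$ in variables $z_{a,b}^{(l)}$ with $a\in[1,p]$, $b\in[1,n]$, $l\ge0$, and let $Z(t)$ be the matrix with entries $\sum_l z_{a,b}^{(l)}t^l$. For a tuple $I$ of $p$ distinct columns, $D_I^{(k)}$ is the coefficient of $t^k$ in the corresponding minor of $Z(t)$. These polynomials generate the subalgebra $\tP\subset R$.

Let $\tP_{m,d}$ be the span of the products $D_{I_1}^{(k_1)}\cdots D_{I_m}^{(k_m)}$ with $k_1+\dots+k_m=d$. This finite-dimensional space is the component of $\tP$ of degree $(pm,d)$ when $z_{a,b}^{(l)}$ is given degree $(1,l)$. The scheme $\Proj\tP$ is taken with respect to the grading by $m$.

We relabel the variables by setting
\[x_{a+lp,\,b}=z_{a,b}^{(l)}\]
and call $x_{i,1},\dots,x_{i,n}$ the $i$th \textit{layer}. Thus row $a$ of $Z(t)$ is made of the layers $a,a+p,a+2p,\dots$ Column indices, both in $x_{i,b}$ and in $I$, are read modulo $n$.

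An enumeration of the variables defines a \textit{degree reverse lexicographic order}. Monomials are first compared by degree. If the degrees agree, one finds the last variable whose exponents differ, and the monomial with the smaller exponent is the greater one.

\begin{definition}
The orders $<_\sst$ and $<_\pbw$ are the degree reverse lexicographic orders obtained by listing layer $1$, then layer $2$, and so on. Layer $i$ is listed as $x_{i,1},\dots,x_{i,n}$ for $<_\sst$ and as $x_{i,i},x_{i,i+1},\dots,x_{i,i+n-1}$ for $<_\pbw$.
\end{definition}

For $f\ne0$ we write $\initial_<f$ for the greatest monomial of $f$, taken with coefficient $1$. For a subspace $V\subset R$ we write $\initial_<V$ for the span of the initial monomials of its nonzero elements. If $V$ is finite-dimensional, Gaussian elimination shows that there are exactly $\dim V$ such monomials. A generating set of $\tP$ is a \textit{sagbi basis} if its initial monomials generate the algebra $\initial_<\tP=\bigoplus_{m,d}\initial_<\tP_{m,d}$.

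\section{The poset and its polytope}

\begin{definition}[{\cite{FMP}}]\label{poset}
The poset $\tQ$ consists of the symbols $q_{i,j}$ with $i\ge1$, $j>p$ and $i\le j<i+n$. One has $q_{i,j}\preceq q_{i',j'}$ when
\begin{enumerate}[label=(\roman*)]
\item $i\le i'$ and $j\le j'$, or
\item $i+p\le i'$, or
\item $j+n-p\le j'$.
\end{enumerate}
\end{definition}

Equivalently, $(i+\mu p,\,j-\mu(n-p))\le(i',j')$ coordinatewise for some $\mu\in\bZ$. The relation is therefore transitive, and it is antisymmetric because $(n-p)i+pj$ increases strictly along $\prec$.

Let $O$ be the chain $q_{p+1,p+1}\prec q_{p+2,p+2}\prec\cdots$ of diagonal elements and let $C=\tQ\setminus O$. Let $\cJ$ be the set of finite order ideals (lower sets) in $\tQ$. For $J\in\cJ$ put $k(J)=|J\cap O|$ and let $L(J)$ be the set of maximal elements of $J$ that lie in $C$. We denote by $\cJ_{m,d}$ the set of sequences $J_1\subset\dots\subset J_m$ in $\cJ$, repetitions allowed, with $k(J_1)+\dots+k(J_m)=d$.

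\begin{definition}
Let $v(J)\in\mathbb R^{\tQ}$ be the indicator vector of $(J\cap O)\cup L(J)$. The polytope $\Pi_{O,C}$ is the convex hull of the $v(J)$, $J\in\cJ$. Its \textit{toric ring} $A_{O,C}$ is generated by the monomials $s\mathbf y^{v(J)}$ in variables $s$ and $y_{i,j}$, $q_{i,j}\in\tQ$, and is graded by the degree in $s$. Its \textit{toric variety} is $\Proj A_{O,C}$.
\end{definition}

This is one of the polytopes of~\cite{FaF,FFLP} that interpolate between the order and chain polytopes of~\cite{Stanley}. It differs from the order polytope: if $|J|>1$, then $v(J)$ is nonzero but vanishes at the least element $q_{1,p+1}$. We need two simple facts.

\begin{lemma}\label{distinct}
For a given $m$, a sequence $J_1\subset\dots\subset J_m$ in $\cJ$ is determined by $v(J_1)+\dots+v(J_m)$.
\end{lemma}
\begin{proof}
The support of the sum lies in $J_m$ and contains all its maximal elements, so it generates $J_m$. Subtract $v(J_m)$ and repeat.
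\end{proof}

Let $Q^{(k)}\subset C$ be the rectangle of all $q_{i,j}$ with $k<i\le k+p<j\le k+n$. Two of its elements can be related only by condition (i).

\begin{lemma}\label{rectangle}
Let $J\in\cJ$ and $k=k(J)$. The ideal generated by $J\cap O$ consists of all $q_{i,j}$ with $i\le k$ or $j\le k+p$. The rest of $J$, in particular $L(J)$, lies in $Q^{(k)}$.
\end{lemma}
\begin{proof}
By Definition~\ref{poset},
\begin{equation}\label{diagonal}
\begin{aligned}
q_{i,j}\preceq q_{e,e}&\iff j\le e\ \text{ or }\ i+p\le e,\\
q_{e,e}\preceq q_{i,j}&\iff e\le i\ \text{ or }\ e+n-p\le j.
\end{aligned}
\end{equation}
The first line with $e=k+p$ gives the first claim (for $k=0$ both sets are empty). Since $q_{k+p+1,k+p+1}\notin J$, the second line shows that $i\le k+p$ and $j\le k+n$ for all $q_{i,j}\in J$.
\end{proof}

\section{The two-row picture}\label{tworows}

The goal of this section is the following bound.

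\begin{theorem}\label{bound}
For all $m$ and $d$ one has $\dim\tP_{m,d}\le|\cJ_{m,d}|$.
\end{theorem}

Suppose that $p\ge2$ and choose $a\in[0,p-1]$. Define sequences $u_1,u_2,\dots$ and $w_1,w_2,\dots$ by
\[u_{ln+b}=x_{a+lp,\,b},\qquad w_{ln+b}=x_{a+1+lp,\,b}\qquad(l\ge0,\ b\in[1,n]),\]
where $x_{0,b}=0$. The series $W_b=\sum_l w_{ln+b}t^l$ form row $a+1$ of $Z(t)$. The series $U_b=\sum_l u_{ln+b}t^l$ form row $a$ if $a\ge1$, and $t$ times row $p$ if $a=0$. We call the variables of the other $p-2$ rows \textit{passive}.

\begin{lemma}\label{pairs}
For every nonzero $f\in\tP$ the monomial $\initial_{<_\sst}f$ is a product of passive variables and of monomials $w_cu_e$ with $c<e$.
\end{lemma}
\begin{proof}
Put $\Delta_{c,e}=w_cu_e-w_eu_c$. Then
\[W_bU_{b'}-W_{b'}U_b=\sum_{l,l'\ge0}\Delta_{ln+b,\,l'n+b'}\,t^{l+l'}.\]
By the Laplace expansion along our two rows, every $D_I^{(k)}$, and hence $f$, is a polynomial in the passive variables and the $\Delta_{c,e}$ with $c<e$. For $c<c'<e'<e$ we have
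\[\Delta_{c,e}\Delta_{c',e'}=\Delta_{c,e'}\Delta_{c',e}-\Delta_{c,c'}\Delta_{e',e}.\]
Give $\Delta_{c,e}$ the weight $(e-c)^2$. Both products on the right have smaller total weight than the one on the left, so such nested pairs can be eliminated in finitely many steps. Therefore $f$ is a linear combination of nonzero products
\begin{equation}\label{standard}
N\Delta_{c_1,e_1}\cdots\Delta_{c_r,e_r},\qquad c_1\le\dots\le c_r,\quad e_1\le\dots\le e_r,\quad c_\nu<e_\nu,
\end{equation}
where $N$ is a monomial in the passive variables.

Let $c<e$. If $u_e=0$, then $u_c=0$ and $\Delta_{c,e}=0$. Otherwise $\initial_{<_\sst}\Delta_{c,e}=w_cu_e$, because $w_e$ is the last of the variables involved. Thus the initial monomial of~\eqref{standard} is $Nw_{c_1}u_{e_1}\cdots w_{c_r}u_{e_r}$. It determines $N$ and both sequences of indices. Distinct products have distinct initial monomials, so $\initial_{<_\sst}f$ is one of these monomials.
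\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
It suffices to map the monomials $M=\initial_{<_\sst}f$ with $0\ne f\in\tP_{m,d}$ injectively to $\cJ_{m,d}$. For $(i,j)$ in the strip $1\le i\le j\le i+n$ let $h(i,j)$ be the total degree of $M$ in the variables
\[x_{i,b}\ \text{ with }\ j-i<b\le n\qquad\text{and all variables of layers }\ i+p,\ i+2p,\ \dots\]
Whenever both sides are defined, we have
\begin{gather}
h(i,j)\ge h(i,j+1),\label{right}\\
h(i,j)\ge h(i+1,j),\label{down}\\
h(i,i+n)=h(i+p,i+p).\label{glue}
\end{gather}
Indeed, \eqref{glue} holds by definition, and the difference in~\eqref{right} is the exponent of $x_{i,j-i+1}$ in $M$. In particular, $h$ determines $M$. For $p=1$ the number $h(i,j)$ counts all factors in layers after the $i$th, so~\eqref{down} is clear. For $p\ge2$ write $i=a+lp$ with $a\in[0,p-1]$ and put $g=ln+j-i$. Then $h(i+1,j)$ counts the factors $w_c$ of $M$ with $c\ge g$, while $h(i,j)$ counts the factors $u_e$ with $e>g$. Lemma~\ref{pairs} pairs each of the former with its own factor of the latter kind, which proves~\eqref{down}.

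We claim that $h(i,j)\ge h(i',j')$ whenever $q_{i,j}\preceq q_{i',j'}$. Two coordinatewise comparable points of the strip are joined by a monotone lattice path inside it. Hence \eqref{right} and~\eqref{down} show that $h$ reverses the coordinatewise order on the strip, which settles case (i). In cases (ii) and (iii) we get, respectively,
\begin{gather*}
h(i,j)\ge h(i,i+n)=h(i+p,i+p)\ge h(i',j'),\\
h(i,j)\ge h(j,j)=h(j-p,j-p+n)\ge h(i',j'),
\end{gather*}
where the last step uses $i'>j'-n\ge j-p$.

Since $M$ has degree $m$ in each row of $Z(t)$, we have $0\le h\le m$ and $h(p,p)=m$. Also $h(i,j)=0$ for large $i$. Consequently the sets
\[J_r=\{q_{i,j}\in\tQ\mid h(i,j)>m-r\},\qquad r\in[1,m],\]
form a weakly increasing sequence in $\cJ$, and their indicator functions add up to the restriction of $h$ to $\tQ$. A factor $z_{a,b}^{(l)}$ of $M$ contributes to $h(i,i)$ for exactly $l$ values $i>p$, so $\sum_rk(J_r)=\sum_{i>p}h(i,i)=d$. Thus the sequence lies in $\cJ_{m,d}$.

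Finally, the sequence determines $h$ on the whole strip, and hence determines $M$. Indeed, a point of the strip outside $\tQ$ has either $j\le p$, and then $h(i,j)=h(p,p)=m$ by monotonicity, or $j=i+n$, and then~\eqref{glue} applies.
\end{proof}

\begin{remark}
Equation~\eqref{glue} glues the edges of the strip, so that $h$ is a cylindric partition of the kind studied in~\cite{GK}. The cylindrical shape of $\tQ$ was observed in~\cite[Remark~4.5]{FMP}.
\end{remark}

\section{The degeneration of the semi-infinite Grassmannian}\label{degeneration}

We now attach a generator of $\tP$ to every order ideal.

\begin{definition}
For $J\in\cJ$ with $k(J)=k$ and for $i\in[k+1,k+p]$ put $\beta_i=j$ if $L(J)$ contains an element $q_{i,j}$, and $\beta_i=i$ if it contains no such element. Set
\[\beta(J)=(\beta_{k+1},\dots,\beta_{k+p}),\qquad D_J=D_{\beta(J)}^{(k)},\qquad M_J=\prod_{i=k+1}^{k+p}x_{i,\beta_i}.\]
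For $\bJ=(J_1,\dots,J_m)$ put $D_\bJ=D_{J_1}\cdots D_{J_m}$ and $M_\bJ=M_{J_1}\cdots M_{J_m}$.
\end{definition}

By Lemma~\ref{rectangle} the set $L(J)$ is an antichain in $Q^{(k)}$. So the $\beta_i$ are well defined, and
\begin{equation}\label{column}
\text{the entries $\beta_i\ne i$ lie in $[k+p+1,k+n]$ and strictly decrease with $i$.}
\end{equation}
In particular, the $\beta_i$ are distinct modulo $n$.

\begin{theorem}\label{main}
The products $D_\bJ$ with $\bJ\in\cJ_{m,d}$ form a basis of $\tP_{m,d}$. The polynomials $D_J$ form a sagbi basis of $\tP$ with respect to $<_\pbw$, and there is an isomorphism of graded algebras
\[\initial_{<_\pbw}\tP\to A_{O,C},\qquad\initial_{<_\pbw}D_J\mapsto s\mathbf y^{v(J)}.\]
\end{theorem}

The next two lemmas are versions of \cite[Proposition~5.5 and Lemma~5.9]{FMP}; see also \cite[Lemma~3]{SS}.

\begin{lemma}\label{initialterm}
For every $J\in\cJ$ one has $\initial_{<_\pbw}D_J=M_J$.
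\end{lemma}
\begin{proof}
Let $k=k(J)$. A monomial of $D_J$ has one variable in each of $p$ distinct layers, and the numbers of these layers add up to $(k+1)+\dots+(k+p)$. So either they are $k+1,\dots,k+p$, or one of them exceeds $k+p$. Monomials of the first kind are greater than those of the second, and they correspond to all matchings of the layers $k+1,\dots,k+p$ with the columns $\beta_{k+1},\dots,\beta_{k+p}$. The greatest one is found by letting $i$ run from $k+p$ down to $k+1$ and giving layer $i$ the unused column that comes first in the list $i,i+1,\dots,i+n-1$ modulo $n$.

Suppose that the unused columns are $\beta_{k+1},\dots,\beta_i$. We check that $\beta_i$ is chosen. This is clear if $\beta_i=i$. Otherwise let $k<e<i$. By~\eqref{column}, either $\beta_i<\beta_e\le k+n$, or $\beta_e=e$ and this column appears in the list as $e+n>k+n\ge\beta_i$. In both cases it comes after $\beta_i$.
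\end{proof}

Consider variables $y_{i,j}$ for all $1\le i\le j<i+n$ and identify $s$ with $y_{1,1}\cdots y_{p,p}$. This product is algebraically independent of the $y_{i,j}$ with $q_{i,j}\in\tQ$, so $A_{O,C}$ becomes a subring of $\bC[\{y_{i,j}\}]$.

\begin{lemma}\label{change}
There is an injective homomorphism $\theta:R\to\bC[\{y_{i,j}\}]$ such that $\theta(M_J)=s\mathbf y^{v(J)}$ for all $J\in\cJ$.
\end{lemma}
\begin{proof}
Put
\[\theta(x_{i,i})=\prod_{\substack{1\le e\le i\\ e\equiv i\ (\mathrm{mod}\ p)}}y_{e,e},\qquad\theta(x_{i,j})=y_{i,j}\,\theta(x_{i,i})\quad\text{for }i<j<i+n.\]
On exponent vectors this substitution is unitriangular, so $\theta$ is injective. Let $k=k(J)$. Each $e\in[1,k+p]$ is congruent modulo $p$ to exactly one $i\in[k+1,k+p]$, and $e\le i$. Hence
\[\theta(M_J)=\prod_{e=1}^{k+p}y_{e,e}\prod_{q_{i,j}\in L(J)}y_{i,j}=s\mathbf y^{v(J)}.\qedhere\]
\end{proof}

\begin{example}
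We take the running example of~\cite{FMP}, with $p=3$ and $n=7$. The monomial $\initial_{<_\sst}D_{(2,3,6)}^{(2)}$ equals $x_{3,6}x_{4,3}x_{5,2}$. The proof of Theorem~\ref{bound} assigns to it the ideal $J$ with maximal elements $q_{3,8}$ and $q_{5,6}$. Here $k(J)=2$ and $\beta(J)=(8,4,6)$, so that $D_J=D_{(1,4,6)}^{(2)}$ and
\[M_J=x_{3,8}x_{4,4}x_{5,6}=z_{3,1}^{(0)}z_{1,4}^{(1)}z_{2,6}^{(1)},\qquad\theta(M_J)=s\,y_{4,4}y_{5,5}y_{3,8}y_{5,6}.\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\bJ\in\cJ_{m,d}$ the product $D_\bJ$ lies in $\tP_{m,d}$ and has initial monomial $M_\bJ$ by Lemma~\ref{initialterm}. These monomials are pairwise distinct by Lemmas~\ref{change} and~\ref{distinct}. The $D_\bJ$ are therefore linearly independent, and by Theorem~\ref{bound} they form a basis of $\tP_{m,d}$. It follows that the $M_\bJ$ are all the initial monomials of $\tP_{m,d}$. Hence $\initial_{<_\pbw}\tP$ is generated by the $M_J$, and $\theta$ maps it isomorphically onto $A_{O,C}$.
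\end{proof}

The flat family is obtained in the usual way. We include the argument because $\tP$ is not finitely generated.

\begin{corollary}\label{flat}
There is a flat family over $\mathbb A^1$ whose fiber over $0$ is $\Proj A_{O,C}$ and whose fiber over every $c\in\bC\setminus\{0\}$ is $\Proj\tP$.
\end{corollary}
\begin{proof}
Give the $\nu$th variable in the enumeration defining $<_\pbw$ the weight $(p+1)^\nu$. Since $D_J$ has degree $p$, its unique monomial of least weight is $M_J$; call this weight $\lambda_J$. Let $\sigma$ be the $\bC[\tau^{\pm1}]$-algebra automorphism of $R[\tau^{\pm1}]$ that multiplies each variable of weight $\lambda$ by $\tau^\lambda$. Then $\hat D_J=\tau^{-\lambda_J}\sigma(D_J)$ lies in $R[\tau]$ and equals $\pm M_J$ modulo $\tau$.

The corresponding products $\hat D_\bJ$, $\bJ\in\bigcup\cJ_{m,d}$, form a $\bC[\tau^{\pm1}]$-basis of $\sigma(\tP[\tau^{\pm1}])$. They are linearly independent modulo $\tau$, so a combination of them lies in $R[\tau]$ only if its coefficients lie in $\bC[\tau]$. Thus they form a $\bC[\tau]$-basis of the graded algebra $\cF=R[\tau]\cap\sigma(\tP[\tau^{\pm1}])$. We conclude that $\cF$ is free over $\bC[\tau]$, that $\cF/\tau\cF\simeq\initial_{<_\pbw}\tP\simeq A_{O,C}$ and that $\cF[\tau^{-1}]\simeq\tP[\tau^{\pm1}]$. The required family is $\Proj\cF$.
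\end{proof}

This completes the proof of Theorem~\ref{A}. Next we translate the basis into the language of tableaux.

\begin{definition}[{\cite{FMP}, after~\cite{Fe}}]
A \textit{PBW column of shift} $k\ge0$ is a tuple of integers $\beta=(\beta_{k+1},\dots,\beta_{k+p})$ satisfying~\eqref{column}, drawn with $\beta_i$ at height $i$. A \textit{PBW-semistandard semi-infinite tableau} is a finite sequence of PBW columns in which any two consecutive columns $\beta,\beta'$, of shifts $k,k'$, satisfy $k\le k'$ and the following condition:
\begin{equation}\label{semistandard}
\text{for every $i\in[k'+1,k+p]$ there is $i'\in[i,k'+p]$ with $\beta'_{i'}\ge\beta_i$.}
\end{equation}
\end{definition}

Any $p$ distinct residues modulo $n$ are represented by exactly one PBW column of a given shift. So the $D_\beta^{(k)}$ are, up to sign, all the generators $D_I^{(k)}$.

\begin{corollary}\label{tableaux}
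The map $J\mapsto\beta(J)$ is a bijection from $\cJ$ to the set of PBW columns of all shifts, and it identifies weakly increasing sequences with PBW-semistandard semi-infinite tableaux. Hence the products $\prod D_\beta^{(k)}$, taken over the columns of such tableaux, form a basis of $\tP$.
\end{corollary}
\begin{proof}
The map is injective because $J$ is generated by $J\cap O$ and $L(J)$. Given a PBW column $\beta$ of shift $k$, the $q_{i,\beta_i}$ with $\beta_i\ne i$ form an antichain $L\subset Q^{(k)}$. By~\eqref{diagonal} the ideal $J$ generated by $L$ and the first $k$ elements of $O$ has $k(J)=k$ and $L(J)=L$. This gives surjectivity.

Now let $J,J'$ have columns $\beta,\beta'$ of shifts $k,k'$. Then $J\subset J'$ if and only if $k\le k'$ and $L(J)\subset J'$. Assuming $k\le k'$, we compare the latter inclusion with~\eqref{semistandard} for each $i\in[k+1,k+p]$. If $i\le k'$ or $\beta_i\le k'+p$, neither imposes a restriction: an element $q_{i,\beta_i}$ of $L(J)$ lies in $J'$ by Lemma~\ref{rectangle}, and for $i>k'$ one can take $i'=k'+p$ in~\eqref{semistandard}. Otherwise $q_{i,\beta_i}\in L(J)\cap Q^{(k')}$. By Lemma~\ref{rectangle} this element lies in $J'$ if and only if it is weakly below an element of $L(J')\subset Q^{(k')}$, that is, if and only if $\beta'_{i'}\ge\beta_i$ for some $i'\ge i$. The last claim now follows from Theorem~\ref{main}.
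\end{proof}

We close by noting that the two facts on which~\cite{FMP} relies can be recovered from the above, in the form in which they are used there.

\begin{remark}
By Theorem~\ref{main} the injection constructed in the proof of Theorem~\ref{bound} is a bijection. For $m=1$ it matches the monomials $\initial_{<_\sst}D_I^{(k)}$ with the ideals $J\in\cJ$, since non-proportional generators have no monomials in common. The function $h$ depends additively on $M$, so the monomial corresponding to $(J_1,\dots,J_m)$ is the product of those corresponding to $J_1,\dots,J_m$. Hence the $D_I^{(k)}$ are also a sagbi basis for $<_\sst$, and $M\mapsto s^m\mathbf y^{h|_{\tQ}}$ identifies $\initial_{<_\sst}\tP$ with the toric ring of the order polytope of $\tQ$. This is the Sottile--Sturmfels theorem as stated in \cite[Theorem~4.2 and Lemma~4.9]{FMP}.
\end{remark}

\begin{remark}
Let $u$ be an integer point of $m\Pi_{O,C}$. For some $N\ge1$ the point $Nu$ is a sum of $Nm$ vectors $v(J)$, and by Theorem~\ref{main} the ideals may be chosen weakly increasing. Suppose that the largest one, $J$, occurs $e$ times. Either $e=Nm$, or some maximal element $q$ of $J$ lies in none of the smaller ideals and $e=Nu_q$. Thus $N$ divides $e$. Subtracting $\frac eNv(J)$ from $u$ and repeating, we write $u=v(J_1)+\dots+v(J_m)$ with $J_1\subset\dots\subset J_m$. In particular, $A_{O,C}$ is spanned by the monomials $s^m\mathbf y^u$ for all integer points $u\in m\Pi_{O,C}$, so the two customary definitions of the toric ring agree.
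\end{remark}

\end{document}
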